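\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\Kth}{K_\theta}
\newcommand{\Kinf}{K_\theta^\infty}
\newcommand{\ov}{\overline}
\newcommand{\der}{{\rm D}}
\newcommand{\DER}{\bar{{\rm D}}}
\newcommand{\kl}{k_\lambda}
\newcommand{\klt}{\tilde{k}_\lambda}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}

\title[Finite-rank truncated Toeplitz operators]
{An elementary proof of Bessonov's theorem on finite-rank truncated Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bessonov's description of the truncated Toeplitz operators of finite rank. It rests on the Schur algorithm and partial fractions.
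\end{abstract}

\maketitle

\section{Introduction}\label{intro}
By differentiating tensor products of reproducing kernels, D.~Sarason \cite{sar} obtained a family of finite-rank truncated Toeplitz operators, and he raised the question of whether these account for all such operators. R.~V.~Bessonov \cite{bes} proved that they do, and P.~Ma and D.~Zheng \cite{mz} later found a second proof. This note shows that the result can be proved in much the same way as Kronecker's theorem on Hankel operators. We find, up to an invertible factor, one polynomial in the kernel of the operator and one in the kernel of its adjoint, and we solve for the symbol.

\subsection{Definitions.}
Let $H^2$ be the Hardy space of the unit disk $\D$, viewed as a subspace of $L^2=L^2(\T,m)$, where $m$ is the normalized Lebesgue measure on the unit circle $\T$. Fix a nonconstant inner function $\theta$. The model space is $\Kth=H^2\ominus\theta H^2$, and $P_\theta\colon L^2\to\Kth$ is the orthogonal projection. The reproducing kernel of $\Kth$ at $\lambda\in\D$ and the conjugate kernel are
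$$
\kl=\frac{1-\ov{\theta(\lambda)}\theta}{1-\bar\lambda z},\qquad
\klt=\frac{\theta-\theta(\lambda)}{z-\lambda}.
$$
The kernels are bounded, so $\Kinf=\Kth\cap L^\infty$ is dense in $\Kth$. A symbol $\phi\in L^2$ determines the truncated Toeplitz operator
$$
A_\phi f=P_\theta(\phi f),\qquad f\in\Kinf .
$$
When $A_\phi$ is bounded, we extend it to $\Kth$ by continuity. The symbol is never assumed to be bounded.

For $n\ge0$, a point $\lambda\in\T$ belongs to the set $\Omega_n$ if $f,f',\ldots,f^{(n)}$ have finite non-tangential limits at $\lambda$ for all $f\in\Kth$. Write $x\otimes y$ for the operator $h\mapsto(h,y)x$. Let $\der^n[\klt\otimes\kl]$ be the $n$-th derivative of the analytic function $\lambda\mapsto\klt\otimes\kl$ if $\lambda\in\D$, and the non-tangential limit of this derivative if $\lambda\in\Omega_n$ (see Section~\ref{kernels}). Its adjoint is denoted by $\DER^n[\kl\otimes\klt]$. Sarason showed in \cite{sar} that
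\begin{equation}\label{elem}
\der^n[\klt\otimes\kl],\qquad \DER^n[\kl\otimes\klt],\qquad n\ge0,\quad\lambda\in\D\cup\Omega_n,
\end{equation}
are truncated Toeplitz operators of finite rank. Hence so are their linear combinations.

\subsection{The main result.}
\begin{Thm}[R.~V.~Bessonov]\label{main}
Every bounded truncated Toeplitz operator of finite rank on $\Kth$ lies in the linear span of the operators \eqref{elem}.
\end{Thm}

We obtain Theorem \ref{main} by combining two lemmas.

\begin{Lem}\label{lem-symbol}
Every bounded truncated Toeplitz operator of finite rank on $\Kth$ has a symbol $\phi\in L^2$ of the form
\begin{equation}\label{symbol}
\phi=\theta r+\ov{\theta s},\qquad r,s\ \text{rational functions}.
\end{equation}
\end{Lem}

\begin{Lem}\label{lem-fractions}
If $\phi\in L^2$ has the form \eqref{symbol}, then $A_\phi$ lies in the linear span of the operators \eqref{elem}.
\end{Lem}

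The functions $r$ and $s$ may have poles on $\T$, so the two terms in \eqref{symbol} need not belong to $L^2$ separately. These poles give the operators \eqref{elem} with $|\lambda|=1$.

Section \ref{prelim} contains the facts about $\Kth$ that we use, with proofs. In Section \ref{noninj} we solve for the symbol. The two lemmas are proved in Section \ref{proof}.

\subsection{Earlier approaches.}
The proof in \cite{bes} starts by identifying the range of the operator. This uses Sarason's characterization of truncated Toeplitz operators, Clark measures, and Poltoratski's theorem on boundary values. The operator is then split into pieces attached to single points, and each piece is found from a linear system. The case $\dim\Kth<\infty$ is quoted from \cite{sar}. The proof in \cite{mz} goes through products of Hankel operators on $H^2$ (we rely here on the abstract of that paper). The argument below uses none of these tools and covers all inner functions. Beyond the basic properties of $H^2$, it needs only Smirnov's theorem, in the following form: if $h\in H^2$, $q$ is a polynomial without zeros in $\D$, and $h/q\in L^2$, then $h/q\in H^2$; see \cite[Theorem 2.11]{dur}.

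Particular symbols of the form \eqref{symbol} are well known to produce operators of finite rank; see \cite{sar} and, for poles on the boundary, \cite[Section 5]{cp1}. Looking for a polynomial in the kernel is the usual way to prove Kronecker's theorem \cite[Chapter 1]{pel}. The sources of the other ingredients are indicated where they appear.

\subsection{Notations.}
\begin{itemize}
\item[] $\ov{E}$ is the set of complex conjugates of the functions in a set $E$;
\item[] $H^2_-=L^2\ominus H^2=\ov{zH^2}$;
\item[] $\tilde g=\bar z\theta\bar g$ for $g\in L^2$.
\end{itemize}
Identities that involve conjugates of functions hold almost everywhere on $\T$.

\section{Preliminaries}\label{prelim}
\noindent By the definition of $\Kth$,
\begin{equation}\label{decomp}
L^2=H^2_-\oplus\Kth\oplus\theta H^2,\qquad \Kth=\{f\in H^2:\ \bar\theta f\in H^2_-\}.
\end{equation}
In particular, $g\mapsto\tilde g$ is an antilinear isometric involution of $\Kth$. It takes $\kl$ to $\klt$.

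\subsection{Symbols.}\label{symbols}
The operator $A_\phi$ is determined by the form
\begin{equation}\label{form}
(A_\phi f,g)=\int_\T\phi f\bar g\,dm,\qquad f,g\in\Kinf .
\end{equation}
For fixed $f,g$ the right-hand side is continuous in $\phi\in L^2$. Formula \eqref{form} shows that $A_\phi^*=A_{\bar\phi}$ when $A_\phi$ is bounded, and that $A_\phi=0$ for all $\phi$ in the closure of $\theta H^2+\ov{\theta H^2}$. Subtracting from a symbol its projection onto this closure, we see that every truncated Toeplitz operator has a symbol $\phi$ with
\begin{equation}\label{normal}
\bar\theta\phi\in H^2_-,\qquad \bar\theta\bar\phi\in H^2_- .
\end{equation}

\subsection{Derivatives and their boundary values.}\label{kernels}
For $f,g\in\Kth$ and $\lambda\in\D$ we have $((\klt\otimes\kl)f,g)=f(\lambda)\tilde g(\lambda)$. Therefore
\begin{equation}\label{deriv}
\bigl(\der^n[\klt\otimes\kl]f,g\bigr)=(f\tilde g)^{(n)}(\lambda)
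=\sum_{j=0}^n\binom nj f^{(j)}(\lambda)\,\tilde g^{(n-j)}(\lambda).
\end{equation}
If $\lambda\in\Omega_n$, the functionals $f\mapsto f^{(j)}(\lambda)$, $j\le n$, are bounded by the Banach--Steinhaus theorem. So the limit defining $\der^n[\klt\otimes\kl]$ exists in the weak operator topology, and \eqref{deriv} holds for it. (The limit exists in norm as well \cite{ac}, but we do not need this.)

Since $\theta\bar g=z\tilde g$, formulas \eqref{form}, \eqref{deriv} and the Cauchy formula give
\begin{equation}\label{interior}
\der^n[\klt\otimes\kl]=A_\phi,\qquad \phi=\frac{n!\,\theta}{(z-\lambda)^{n+1}},\qquad\lambda\in\D.
\end{equation}
Formulas \eqref{deriv} and \eqref{interior} are known; see \cite{sar}, \cite{bbk}, \cite{bes}. The following test for membership in $\Omega_n$ is a variant of an argument of P.~R.~Ahern and D.~N.~Clark \cite{ac}.

\begin{Prop}\label{prp-boundary}
Let $q$ be a polynomial such that $1\in qH^2+\theta H^2$. If $\lambda\in\T$ and $(z-\lambda)^{n+1}$ divides $q$, then $\lambda\in\Omega_n$.
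\end{Prop}
\begin{proof}
Choose $h\in H^2$ with $1-qh\in\theta H^2$. Let $f\in\Kth$ and $0\le j\le n$. For $\mu\in\D$ put $w_\mu=j!\,z^j(1-\bar\mu z)^{-j-1}$. As $f\perp\theta H^2$, we have
$$
f^{(j)}(\mu)=(f,w_\mu)=(f,w_\mu qh).
$$
Let $\mu$ tend to $\lambda$ in an angle $|\lambda-\mu|\le c(1-|\mu|)$. By the triangle inequality,
\begin{equation}\label{stolz}
|z-\lambda|\le(1+c)|z-\mu|=(1+c)|1-\bar\mu z|,\qquad z\in\T.
\end{equation}
Thus the functions $w_\mu q$ are uniformly bounded on $\T$, and they converge at every point $z\ne\lambda$. Since $f\bar h\in L^1$, the values $f^{(j)}(\mu)$ have a limit by dominated convergence.
\end{proof}

\subsection{The Schur algorithm.}
The space $\Kth$ need not contain nonzero polynomials. The next proposition supplies a substitute for them.

\begin{Prop}\label{prp-schur}
Suppose that $\theta$ is not rational, and let $n\ge0$. Then there is a function $e$ such that $e,1/e\in H^\infty$ and $e,ze,\ldots,z^ne\in\Kth$.
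\end{Prop}
\begin{proof}
Apply the Schur algorithm \cite{schur} to $\theta_0=\theta$:
$$
v_j=1-\ov{\theta_j(0)}\,\theta_j,\qquad \theta_{j+1}=\frac{\theta_j-\theta_j(0)}{zv_j}.
$$
By induction, each $\theta_j$ is inner and not rational, so that $|\theta_j(0)|<1$ and $v_j$ is invertible in $H^\infty$. On $\T$ we have $\theta_j\bar v_j=\theta_j-\theta_j(0)=z\theta_{j+1}v_j$. Hence $e=v_0v_1\cdots v_n$ satisfies $\theta\bar e=z^{n+1}\theta_{n+1}e$. It follows that $\bar\theta z^je\in H^2_-$ for $0\le j\le n$, and \eqref{decomp} gives $z^je\in\Kth$.
\end{proof}

\noindent\textbf{Remark.} A single step of this construction is a Frostman shift followed by division by $z$, and $1/v_j$ is, up to a constant, the multiplier of R.~B.~Crofoot \cite{cro}. For related uses of such multipliers to represent Toeplitz kernels, see \cite{ccd}.

\section{The symbol of a non-injective truncated Toeplitz operator}\label{noninj}
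\noindent The result of this section makes no assumption on the rank.

\begin{Prop}\label{prp-kernel}
Let $\phi\in L^2$, and let $f,g\in\Kinf$ be nonzero functions with $A_\phi f=0$ and $A_{\bar\phi}\,g=0$. Then there are $a,b\in H^2$ such that
$$
\phi=\theta a/f+\ov{\theta b/g}.
$$
\end{Prop}
\begin{proof}
By \eqref{decomp}, there are $a,b\in H^2$ with $\phi f-\theta a\in H^2_-$ and $\bar\phi g-\theta b\in H^2_-$. Set $w=\phi f\bar g-\theta a\bar g-\bar\theta\bar bf$. Then
$$
w=(\phi f-\theta a)\,\bar g-(\bar\theta f)\,\bar b,\qquad
\bar w=(\bar\phi g-\theta b)\,\bar f-(\bar\theta g)\,\bar a .
$$
In each of these four products the first factor is in $H^2_-$, the second is in $\ov{H^2}$, and one of the two is bounded. So both $w$ and $\bar w$ lie in $H^2_-$, and therefore $w=0$. Now divide by $f\bar g$, which is nonzero almost everywhere.
\end{proof}

\noindent\textbf{Remark.} This is the device used to prove Coburn's lemma \cite{cob}. M.~C.~C\^amara and J.~R.~Partington \cite{cp2} use a version of it for $2\times2$ symbols in their study of kernels of block and truncated Toeplitz operators.

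\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Proof of Lemma \ref{lem-symbol}.}
Let $A=A_\phi$ have rank $n$, with $\phi$ chosen to satisfy \eqref{normal}. Then $\theta\phi\in K_{\theta^2}$. If $\theta$ is rational, that is, a finite Blaschke product, then $K_{\theta^2}$ consists of rational functions, and we take $r=\phi/\theta$, $s=0$.

Suppose that $\theta$ is not rational, and take $e$ from Proposition \ref{prp-schur}. The span of $e,ze,\ldots,z^ne$ has dimension $n+1$, while $A$ and $A^*$ have rank $n$. So there are nonzero polynomials $p,q$ of degree at most $n$ with
$$
A(pe)=0,\qquad A^*(qe)=0.
$$
Apply Proposition \ref{prp-kernel} to $f=pe$ and $g=qe$. Since $1/e\in H^\infty$, we obtain
$$
\phi=\theta r+\ov{\theta s},\qquad\text{where}\quad pr\in H^2,\quad qs\in H^2.
$$
It remains to see that $r$ and $s$ are rational. Multiplication by $\bar\theta p\bar q$ gives
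$$
\bar q\,(pr)=p\,\bigl(\bar q\,\bar\theta\phi-\ov{\theta^2qs}\bigr).
$$
The left-hand side is in $\bar z^nH^2$. By \eqref{normal}, the right-hand side is in $z^n\ov{H^2}$. Hence $\bar qpr$ is a trigonometric polynomial, and $r$ is rational. The same argument applied to $\bar\phi=\theta s+\ov{\theta r}$ shows that $s$ is rational. \qed

\subsection{Proof of Lemma \ref{lem-fractions}.}
Expand $r$ and $s$ in partial fractions.

\medskip

{\it Step 1. Poles off the circle.} The polynomial parts of $r,s$ and the fractions with poles outside the closed disk belong to $H^\infty$, so they contribute the zero operator (Section~\ref{symbols}). By \eqref{interior} and its adjoint, the fractions with poles in $\D$ contribute multiples of the operators \eqref{elem}. All these terms are bounded on $\T$, and removing them leaves $\phi$ in $L^2$.

We may thus assume that $r$ and $s$ are linear combinations of fractions $(z-\lambda)^{-j}$ with $\lambda\in\T$ and $j\ge1$. On $\T$, the conjugate of $1/(z-\lambda)$ equals $-\lambda z/(z-\lambda)$. Passing to a common denominator, we get
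\begin{equation}\label{common}
\phi=\frac{\theta p_1+\bar\theta p_2}{q},\qquad q=\prod_k(z-\lambda_k)^{n_k+1},
\end{equation}
where the points $\lambda_k\in\T$ are distinct and $p_1,p_2$ are polynomials with $\deg p_1<\deg q$ and $\deg p_2\le\deg q$. Choose such a representation with $\deg q$ as small as possible. If $q=1$, then $\phi$ is a multiple of $\bar\theta$ and $A_\phi=0$, so let $\deg q\ge1$.

\medskip

{\it Step 2. The inclusion $\lambda_k\in\Omega_{n_k}$.} Suppose that $p_2(\lambda_k)=0$ for some $k$. Then
$$
\frac{\theta p_1}{z-\lambda_k}=\phi\,\frac{q}{z-\lambda_k}-\bar\theta\,\frac{p_2}{z-\lambda_k}\in L^2,
$$
which forces $p_1(\lambda_k)=0$. The factor $z-\lambda_k$ then cancels in \eqref{common}, contrary to the choice of $q$. So $p_2$ and $q$ are coprime, and $1=up_2+vq$ for some polynomials $u,v$. By Smirnov's theorem, $\theta\phi=(\theta^2p_1+p_2)/q$ belongs to $H^2$. Substituting $p_2=q\theta\phi-\theta^2p_1$, we find
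$$
1=q\,(u\theta\phi+v)-\theta^2up_1\in qH^2+\theta H^2 .
$$
Proposition \ref{prp-boundary} now shows that $\lambda_k\in\Omega_{n_k}$ for every $k$.

\medskip

{\it Step 3. Moving the poles into the disk.} For $0<t\le1$ put
$$
q_t=\prod_k(z-t\lambda_k)^{n_k+1},\qquad
\phi_t=\frac{q}{q_t}\,\phi=\theta\,\frac{p_1}{q_t}+\bar\theta\,\frac{p_2}{q_t}.
$$
By \eqref{stolz} with $c=1$, we have $|q/q_t|\le2^{\deg q}$ on $\T$. Hence $\phi_t\to\phi$ in $L^2$ as $t\to1$, by dominated convergence. Write
$$
\frac{p_1}{q_t}=\sum_k\sum_{j=0}^{n_k}c_{kj}(t)\,\frac{j!}{(z-t\lambda_k)^{j+1}}.
$$
The numbers $j!\,c_{kj}(t)$ are Taylor coefficients of $p_1\prod_{l\ne k}(z-t\lambda_l)^{-n_l-1}$ at the point $t\lambda_k$, so they depend continuously on $t\in(0,1]$.

For $t<1$, the rational function $p_2/q_t$ has all its poles in $\D$ and is bounded at infinity. Thus it lies in $\ov{H^\infty}$, and the term $\bar\theta p_2/q_t$ contributes nothing to $A_{\phi_t}$. By \eqref{interior} and \eqref{deriv},
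$$
(A_{\phi_t}f,g)=\sum_k\sum_{j=0}^{n_k}c_{kj}(t)\,(f\tilde g)^{(j)}(t\lambda_k),\qquad f,g\in\Kinf .
$$
Let $t\to1$. The left-hand side tends to $(A_\phi f,g)$ by \eqref{form}. On the right, $\lambda_k\in\Omega_{n_k}\subset\Omega_j$, so the limit of each term is given by \eqref{deriv}. Consequently,
$$
A_\phi=\sum_k\sum_{j=0}^{n_k}c_{kj}(1)\,\der^j[\tilde k_{\lambda_k}\otimes k_{\lambda_k}].
$$
This proves Lemma \ref{lem-fractions}, and with it Theorem \ref{main}. \qed

\end{document}
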